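\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Cofib}{Cofib}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title{Regularity of spectral quotient stacks via the unit section}
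\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sosnilo showed that, under suitable hypotheses, a spectral quotient stack $[\Spec R/G]$ is homologically regular exactly when the ring spectrum $R$ is regular.
We give a short proof that uses neither localization nor orbits. It rests on the fact that the unit section of a smooth group has a perfect structure sheaf.
For smooth $G$ it also removes two hypotheses: $\pi_*(R)$ need not be graded noetherian, and $\pi_0(R)$ need not be of finite type.

We include short proofs of two companion results, on discreteness of bounded regular ring spectra and on gluing of adjacent structures.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\parskip 0.2cm

\section{Introduction}

Let $R$ be a noetherian connective $\sE_\infty$-algebra over a field $k$.
One calls $R$ \emph{regular} if its coherent modules are perfect; this is the ``almost regularity'' of \cite{BL}.
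In \cite{Sos} Sosnilo extended the notion to spectral stacks, calling $X$ \emph{homologically regular} if truncations of compact objects of $\Qcoh(X)$ are compact.
His main theorem \cite[Thm.~2.4.4]{Sos} concerns $X=[\Spec R/G]$, where $\pi_0(R)$ is of finite type, $G$ is affine, and either $k$ has characteristic zero or $G$ is linearly reductive.
It says that regularity of $R$ implies homological regularity of $X$, and that the two are equivalent when $G$ is smooth and the graded ring $\pi_*(R)$ is noetherian.

The difficulty lies in passing from $X$ to $R$, since the hypothesis only concerns equivariant modules.
In \cite{Sos} this is done one point at a time.
First, regularity is shown to be detected at maximal ideals \cite[2.1.11--2.1.13]{Sos}. This step uses the localization theorem for compact objects, Thomason's classification of dense subcategories, descent, and the assumption on $\pi_*(R)$.
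Next, minimal free resolutions give a criterion in terms of the residue field \cite[Lemma~2.1.6]{Sos}.
Finally, a closed point is compared with its orbit, which is regular.
For classical stacks, a similar characterization of regularity was later obtained in \cite{DLMP}, again at closed points, with residual gerbes in place of orbits.
We know of no other proof for ring spectra.

Our proof (Theorem~\ref{main}) needs none of these three steps.
Let $p\colon\Spec R\to X$ be the atlas and $M$ a discrete coherent $R$-module.
Since $k$ is perfect over the coordinate ring of a smooth group, $M$ is finitely built from $p^*p_*M$.
Since $X$ is homologically regular, $p^*p_*M$ is a filtered colimit of discrete perfect modules.
Hence the map $M^\vee\otimes_RE\to\Hom_R(M,E)$, which is invertible for perfect $E$, is invertible for $E=p^*p_*M$ and then for $E=M$.
So $M$ is perfect.
Beyond the formalism of modules and quasi-coherent sheaves, the only input is compact generation of $\Qcoh(BG)$ \cite{HR}, which is also an input in \cite{Sos}.

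The devices we combine are not new.
Building objects from a resolution of the diagonal is familiar from \cite{BvdB,Rou}.
Passing from infinite to finite constructions of a coherent complex is a theme of \cite{Rou,Nee}, and the test for dualizability goes back to \cite{DP}.
Our contribution is to apply them to the atlas of $X$ in place of the local analysis.

For smooth $G$ and bounded $R$, homological regularity of $X$ forces $R$ to be discrete (Corollary~\ref{cor}).
To keep this consequence self-contained we reprove the affine case (Theorem~\ref{discrete}).
The last section, which is independent of the rest, treats the gluing theorem \cite[Thm.~3.5.4]{Sos}.
We observe there that its longer half is the classical gluing of t-structures from \cite{BBD}.
No result of \cite{Sos} is used in any of our proofs.

\section{Regular ring spectra}

\subsection{Preliminaries}

\subsubsection{}
A connective $\sE_1$-ring $R$ is \emph{left noetherian} if $\pi_0(R)$ is so and each $\pi_i(R)$ is a finitely generated left module over it.
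A left module $M$ over such a ring is \emph{coherent} if $\bigoplus_i\pi_i(M)$ is finitely generated over $\pi_0(R)$.
It is \emph{perfect} if it lies in the thick subcategory generated by $R$, or equivalently if it is compact.
The ring $R$ is \emph{regular} if all coherent modules are perfect.
By the Postnikov filtration, this can be tested on discrete coherent modules.

We write $\Hom_R$ for mapping spectra and put $M^\vee=\Hom_R(M,R)$.
Tensor products are derived, and t-structures are indexed homologically.

\begin{lem}\label{criterion}
Let $R$ be a noetherian connective $\sE_\infty$-ring and let $N$ be a filtered colimit of discrete perfect $R$-modules.
Then every coherent module $M$ in the thick subcategory generated by $N$ is perfect.
\end{lem}

\begin{proof}
Let $\sT\subset\Mod_R$ consist of the modules $E$ for which the natural map
\[
\theta_E\colon M^\vee\otimes_RE\to\Hom_R(M,E)
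\]
is an equivalence.
It is thick and contains $R$, hence all perfect modules.

Both sides commute with filtered colimits of discrete modules.
For the left side this is clear.
For the right side, since $R$ is noetherian, attaching finitely many cells gives for each $n$ a perfect module $P$ and a map $P\to M$ with $n$-connective cofiber.
Then $\pi_j\Hom_R(M,E)\cong\pi_j\Hom_R(P,E)$ for all discrete $E$ and $j>1-n$, and $P$ is compact.

Thus $N\in\sT$, and so $M\in\sT$.
Choose $\xi\in\pi_0(M^\vee\otimes_RM)$ with $\theta_M(\xi)=\id_M$.
Like any module, $M$ is a filtered colimit of perfect ones, so $\xi$ lifts to $\xi'\in\pi_0(M^\vee\otimes_RQ)$ for some map $Q\to M$ with $Q$ perfect.
Then $\theta_Q(\xi')$ is a section of this map, and $M$ is a retract of $Q$.
\end{proof}

\subsection{Bounded regular ring spectra}

The next theorem is needed only for Corollary~\ref{cor}.
It is due to J{\o}rgensen for dg-algebras \cite{Jor} and to Lurie for $\sE_\infty$-rings \cite[Lemma~11.3.3.3]{SAG}; the form below is \cite[Thm.~2.2.1]{Sos}.
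We use left exactness of the top Tor functor, a classical device in proofs of the Auslander--Buchsbaum formula.

\begin{thm}\label{discrete}
Let $R$ be a left noetherian connective $\sE_1$-ring with $\pi_0(R)$ central in $\pi_*(R)$.
If $R$ is regular and bounded, then it is discrete.
\end{thm}

\begin{proof}
Assume $R\neq0$, put $A=\pi_0(R)$, and let $\pi_n(R)$ be the top nonzero homotopy group.
Choose a prime $\fp$ with an embedding $A/\fp\subset\pi_n(R)$, and let $K$ be the fraction field of $A/\fp$.
Being a filtered colimit of copies of the perfect module $A/\fp$, the $R$-module $K$ has finite tor-amplitude.
So there is a largest $d\ge0$ for which the functor $T(E)=\pi_d(E\otimes_RK)$ on discrete right modules is nonzero.
By maximality of $d$ it is left exact.

As $T$ commutes with filtered colimits and finitely generated modules have prime filtrations, $T(A/\fq)\ne0$ for some prime $\fq$.
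Multiplication by $a\in A$ on $A/\fq$ induces an endomorphism of this group, which is zero if $a\in\fq$ and injective otherwise.
It is also nilpotent if $a\in\fp$ and invertible otherwise.
Indeed, $a$ is central, so it acts through $K$ on the initial page of the first quadrant spectral sequence
$\operatorname{Tor}^{\pi_*(R)}(A/\fq,K)\Rightarrow\pi_*(A/\fq\otimes_RK)$ of \cite[Prop.~7.2.1.19]{HA}.
Hence $\fq=\fp$, and $T(\pi_n(R))\neq0$ by left exactness.

Now tensor the triangle $\Sigma^n\pi_n(R)\to R\to\tau_{\le n-1}R$ with $K$.
The last term becomes $(n+d-1)$-truncated, so $\pi_{n+d}(K)\cong T(\pi_n(R))\ne0$.
Since $K$ is discrete, $n=0$.
\end{proof}

\subsection{Regular quotient stacks}

\subsubsection{}\label{setup}
Let $G$ be an affine group scheme over a field $k$, with coordinate ring $\sO(G)$.
Suppose that $k$ has characteristic zero or that $G$ is linearly reductive.
Let $R$ be a noetherian connective $\sE_\infty$-$k$-algebra with a $G$-action, and assume that at least one of $G$ and $\pi_0(R)$ is of finite type over $k$.
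This is automatic when $G$ is smooth.

Put $X=[\Spec R/G]$, so that $\Qcoh(X)\simeq\Mod_R(\Qcoh(BG))$.
The projection $f\colon X\to BG$ is affine.
The atlas $p\colon\Spec R\to X$ is affine and faithfully flat, and it fits into a cartesian square
\begin{equation}\label{square}
\begin{tikzcd}
G\times_k\Spec R\arrow[r,"q"]\arrow[d,"a"'] & \Spec R\arrow[d,"p"]\\
\Spec R\arrow[r,"p"] & X,
\end{tikzcd}
\end{equation}
where $a$ is the action and $q$ the projection.

We use the following generalities from \cite[\S\S6.2, 6.3, 9.1]{SAG}.
Direct image along an affine morphism is conservative, preserves colimits and commutes with base change. In particular, inverse image along it preserves compact objects.
The functor $p^*$ is t-exact for the standard t-structures, and $F\in\Qcoh(X)$ is dualizable if and only if $p^*F$ is perfect.

The stack $X$ is \emph{homologically regular} if the truncation functors of $\Qcoh(X)$ preserve compact objects.

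\begin{thm}\label{main}
In the situation of \ref{setup}:
\begin{enumerate}
\item[(i)] If $R$ is regular, then $X$ is homologically regular.
\item[(ii)] If $G$ is smooth and $X$ is homologically regular, then $R$ is regular.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{discrete}, this recovers \cite[Cor.~2.4.5]{Sos}:

\begin{cor}\label{cor}
If $G$ is smooth, $X$ is homologically regular and $R$ is bounded, then $R$ is discrete.
\end{cor}

We first record the standard description of compact objects (cf.\ \cite[Prop.~2.4.6]{Sos}).

\begin{prop}\label{compact}
If $F\in\Qcoh(X)$ is compact then $p^*F$ is perfect, and the converse holds when $\sO_X$ is compact.
If $G$ is of finite type, then $\sO_X$ is compact and $\Qcoh(X)$ is compactly generated.
\end{prop}

\begin{proof}
The first claim holds because $p$ is affine, and the converse because dualizable objects are compact when the unit is.
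For $G$ affine of finite type, and either linearly reductive or in characteristic zero, the irreducible representations $V$ are compact generators of $\Qcoh(BG)$ \cite[Thm.~A(c)]{HR}.
As $f_*$ is conservative and preserves colimits, the $f^*V$ are compact generators of $\Qcoh(X)$.
One of them is $\sO_X$.
\end{proof}

\begin{lem}\label{unit}
Let $G$ be smooth and let $M$ be a discrete $R$-module.
Then $p^*p_*M$ is discrete, and the thick subcategory it generates contains $M$.
\end{lem}

\begin{proof}
Consider the exact functor
\[
\Phi\colon\Mod_{\sO(G)}\to\Mod_R,\qquad \Phi(V)=a_*(V\otimes_kM),
\]
where $V\otimes_kM$ is viewed as a module over $\sO(G)\otimes_kR$.
Base change in \eqref{square} gives $p^*p_*M\simeq a_*q^*M=\Phi(\sO(G))$.
Its underlying spectrum $\sO(G)\otimes_kM$ is discrete.

Let $e\colon\Spec k\to G$ be the unit section, and use it to regard $k$ as an $\sO(G)$-module.
Then $\Phi(k)\simeq a_*(e\times\id)_*M\simeq M$.
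Since $\sO(G)$ is a regular ring, $k$ lies in the thick subcategory generated by $\sO(G)$.
Now apply $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We take $G$ to be of finite type. Other groups occur only in (i), and are treated in Subsect.~\ref{infinite}.

(i) Let $F$ be compact.
Then $p^*F$ is perfect, so $p^*\tau_{\le n}F\simeq\tau_{\le n}p^*F$ is coherent, and hence perfect.
By Proposition~\ref{compact}, $\tau_{\le n}F$ is compact, and therefore so is $\tau_{\ge n+1}F$.

(ii) Let $M$ be a discrete coherent $R$-module.
Write $p_*M$ as a filtered colimit of compact objects $F_i$.
Since $p^*p_*M$ is discrete,
\[
p^*p_*M\simeq\pi_0(p^*p_*M)\simeq\varinjlim\pi_0(p^*F_i)\simeq\varinjlim p^*\pi_0(F_i).
\]
Each $\pi_0(F_i)$ is compact by assumption, so each $p^*\pi_0(F_i)$ is discrete and perfect.
By Lemmas~\ref{unit} and~\ref{criterion}, $M$ is perfect.
\end{proof}

\begin{rem}
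Compact generation is only a convenience in (ii).
The discrete sheaf $p_*M$ is the filtered union of its equivariant submodules that are finitely generated over $\pi_0(R)$.
Each of them is the cokernel of a map $\pi_0(f^*V')\to\pi_0(f^*V)$ with $V$ and $V'$ finite-dimensional representations, so it is dualizable as soon as truncations preserve dualizable objects.
Thus the same proof shows, for \emph{any} smooth affine $G$ in any characteristic, that $R$ is regular if and only if the t-structure restricts to the dualizable objects of $\Qcoh(X)$.
\end{rem}

\begin{rem}
Smoothness cannot be dropped from (ii).
In characteristic $\ell>0$, let $G=\mu_\ell$ act on $R=\sO(G)$ by translations.
Then $X=\Spec k$, while $R$ is not regular.
\end{rem}

\subsection{Groups of infinite type}\label{infinite}

The proof in \cite{Sos} relies on \cite[Thm.~A]{HR}, which concerns groups of finite type, but the statement there allows any affine $G$.
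For completeness we cover this case too.
Our proof of (i) used finite type only to know that $\sO_X$ is compact, and (i) is trivial if all compact objects vanish.
So it suffices to prove the following (compare \cite[Prop.~3.1]{HNR}).

\begin{prop}
In the situation of \ref{setup}, let $\pi_0(R)$ be of finite type.
If $\Qcoh(X)$ has a nonzero compact object $F$, then $\sO_X$ is compact.
\end{prop}

\begin{proof}
For an affine group scheme $H$ over a field, $\sO_{BH}$ is compact if and only if $H$ has finite cohomological dimension \cite[Prop.~9.1.5.3]{SAG}.
As $\sO_X=f^*\sO_{BG}$, it suffices to show that $G$ has this property.
This is clear for linearly reductive $G$, so let $k$ have characteristic zero.

The module $p^*F$ is perfect and nonzero. By Nakayama's lemma there is a closed point $\Spec K\to\Spec R$ with $V=K\otimes_Rp^*F\neq0$.
Let $x\colon\Spec K\to X$ be its composite with $p$.
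Let $N$ run over the closed normal subgroups of $G$ that act trivially on $\pi_0(R)$ and have $G/N$ of finite type.
Since $\pi_0(R)$ is finitely generated, $\sO(G)$ is the filtered union of the $\sO(G/N)$.

The map $x$ factors through a morphism $x_N\colon BN_K\to X$.
This morphism is affine, since its base change along $p$ is $(G/N)_K\to\Spec R$.
Let $V_N\in\Qcoh(BN_K)$ denote $V$ with the trivial action.
The natural map $\varinjlim x_{N*}V_N\to x_*V$ is an equivalence, because $p^*$ turns it into $\varinjlim\sO(G/N)\otimes_kV\to\sO(G)\otimes_kV$.
Hence the unit $F\to x_*V$ factors through some $x_{N*}V_N$.
The adjoint map $x_N^*F\to V_N$ is the identity on underlying complexes, so it is an equivalence and $V_N$ is compact.

A shift of $\sO_{BN_K}$ is a retract of $V_N$.
So $N_K$ has finite cohomological dimension, and by flat base change so does $N$.
So does $G/N$, by Proposition~\ref{compact} applied to $B(G/N)$.
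The Hochschild--Serre spectral sequence gives the claim for $G$.
\end{proof}

\section{Weight structures}

\subsection{Definitions}

\subsubsection{}
A \emph{weight structure} \cite{Bon} on a stable $\infty$-category $\sC$ consists of retract-closed full subcategories $\sC_{w\ge0}$ and $\sC_{w\le0}$, stable under $\Sigma$ and $\Omega$ respectively, subject to two conditions.
Every map from an object of $\sC_{w\le0}$ to an object of $\sC_{w\ge1}=\Sigma\sC_{w\ge0}$ is null, and every $Y$ sits in a triangle $w_{\le0}Y\to Y\to w_{\ge1}Y$ whose outer terms lie in these two classes.
Each of the two is then the orthogonal of the other, so both are closed under extensions.
A t-structure is \emph{adjacent} if $\sC_{t\ge0}=\sC_{w\ge0}$.

\subsubsection{}\label{sod}
A \emph{semi-orthogonal decomposition} of a stable $\infty$-category $\sE$ is given by fully faithful exact functors $i_\sC\colon\sC\to\sE$ and $i_\sD\colon\sD\to\sE$, a right adjoint $L_\sC$ of $i_\sC$ and a left adjoint $L_\sD$ of $i_\sD$, such that the kernel of $L_\sC$ is the essential image of $i_\sD$.
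Then $L_\sC i_\sD=0$ and $L_\sD i_\sC=0$.
The cofiber of the counit $i_\sC L_\sC Y\to Y$ is killed by $L_\sC$, which gives a triangle
\begin{equation}\label{triangle}
i_\sC L_\sC Y\to Y\to i_\sD L_\sD Y.
\end{equation}

\subsection{Gluing adjacent structures}

The following is \cite[Thm.~3.5.4]{Sos}.

\begin{thm}
In the situation of \ref{sod}, let $\sC$ and $\sD$ carry weight structures such that all maps from $i_\sD\sD_{w\le0}$ to $i_\sC\sC_{w\ge1}$ are null.
\begin{enumerate}
\item[(i)] There is a unique weight structure on $\sE$ for which $i_\sC$, $i_\sD$, $L_\sC$ and $L_\sD$ preserve both weight classes.
\item[(ii)] If $\sC$ and $\sD$ have adjacent t-structures and $i_\sD$ has a right adjoint $R_\sD$, then $\sE$ has an adjacent t-structure.
\end{enumerate}
\end{thm}

Our argument for (i) is close to the original one.
For (ii) we use the construction of \cite[Thm.~1.4.10]{BBD}.
In \cite{Sos} this construction is applied to objects of $i_\sC\sC$, and a long further argument handles general objects; in fact it works for all of them.

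\begin{proof}
(i) Let $\sE_{w\ge0}$ consist of the $Y$ with $L_\sC Y\in\sC_{w\ge0}$ and $L_\sD Y\in\sD_{w\ge0}$, and define $\sE_{w\le0}$ likewise.
By \eqref{triangle} and closure under extensions, no other choice is possible.
These classes are closed under retracts and the appropriate shifts, and the four functors preserve them.
By \eqref{triangle}, orthogonality reduces to orthogonality in $\sC$ and in $\sD$, to $L_\sC i_\sD=0$, and to the hypothesis.

Given $Y$, choose weight decompositions of $L_\sC Y$ and $L_\sD Y$.
The fiber $Y_1$ of $Y\to i_\sD w_{\ge1}L_\sD Y$ sits in a triangle
\[
\Omega i_\sD w_{\le0}L_\sD Y\to i_\sC L_\sC Y\to Y_1.
\]
By the hypothesis, $i_\sC L_\sC Y\to i_\sC w_{\ge1}L_\sC Y$ extends to $Y_1$. Let $Y_2$ be the fiber of an extension.
The functors $L_\sC$ and $L_\sD$ send the triangle $Y_2\to Y\to\Cofib(Y_2\to Y)$ to the chosen weight decompositions, so it is a weight decomposition of $Y$.

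(ii) Given $Y$, we need a map $Y\to Y''$ with fiber in $\sE_{w\ge0}$ such that $\pi_0\Maps(Z,Y'')=0$ for all $Z\in\sE_{w\ge0}$.
Put
\[
Y'=\Cofib(i_\sC\tau_{\ge0}L_\sC Y\to Y),\qquad Y''=\Cofib(i_\sD\tau_{\ge0}R_\sD Y'\to Y').
\]
The fiber of $Y\to Y''$ is an extension of $i_\sD\tau_{\ge0}R_\sD Y'$ by $i_\sC\tau_{\ge0}L_\sC Y$, so it lies in $\sE_{w\ge0}$.
Moreover,
\[
L_\sC Y''\simeq L_\sC Y'\simeq\tau_{\le-1}L_\sC Y,\qquad R_\sD Y''\simeq\tau_{\le-1}R_\sD Y'.
\]
By adjunction, all maps to $Y''$ from $i_\sC\sC_{w\ge0}$ and from $i_\sD\sD_{w\ge0}$ are null.
By \eqref{triangle}, the same holds for maps from $\sE_{w\ge0}$.
\end{proof}

\end{document}
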